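\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Symplectic immersions of bounded multiplicity]{Symplectic immersions of bounded multiplicity and the radius of Weinstein's neighborhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a compact connected symplectic manifold with nonempty boundary, and let $M$ be a connected symplectic manifold of the same dimension $2n\geq 4$. For every $k\geq 2$, we prove that an at most $k$-to-one symplectic immersion $W\to M$ exists if and only if there is an at most $k$-to-one smooth immersion which is formally symplectic, and $\vol(W)<k\vol(M)$. Thus, once double points are allowed, every symplectic embedding obstruction other than the volume disappears. For every closed Lagrangian submanifold and every $k\geq 2$, we also compute exactly the supremum of the radii of its at most $k$-to-one Weinstein neighborhoods.
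\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
Weinstein's neighborhood theorem \cite{Wei71} describes a symplectic manifold near a Lagrangian submanifold. We recall it in its form for immersions. For a Riemannian manifold $L$, put $U_r:=\{\,\xi\in T^*L\mid |\xi|<r\,\}$, and let $\tilde\omega$ be the canonical symplectic form of $T^*L$.

\begin{theorem}[Weinstein]\label{thm:weinstein}
Let $\iota:L\to (M,\omega)$ be a Lagrangian immersion of a closed manifold. For some $r>0$ there is an immersion $\Theta:U_r\to M$ with $\Theta|_L=\iota$ and $\Theta^*\omega=\tilde\omega$. If $\iota$ is an embedding, $\Theta$ can be taken to be an embedding.
\end{theorem}

Yamamoto \cite{Yam25} asked how large $r$ can be. He considered the supremum $r_W(L)$ of the radii for which $\Theta$ can be an embedding, and the supremum $r_W^{imm}(L)$ of those for which it can be an immersion. When $M$ is K\"ahler, he proved $r_W^{imm}(L)\geq 10^{-7729}/B$, where $B$ controls the curvature of $M$, the second fundamental form of $L$, and two derivatives of each. He also proved a similar bound for $r_W(L)$.

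This question is an instance of the basic problem of quantitative symplectic geometry: when does one symplectic manifold fit into another of the same dimension? For embeddings, Gromov's nonsqueezing theorem \cite{Gro85} shows that volume is not the only obstruction. The answer is intricate even for a four-dimensional ellipsoid and a ball \cite{MS12}, and it is unknown in most cases \cite{Sch18}. For immersions, size plays no role at all, since a large ball can be wrapped many times inside a small one.

The number of sheets interpolates between the two problems. For a map $f$ with values in $M$, put
\[
\nu_f(u):=\#f^{-1}(u),\qquad \mult(f):=\sup_{u\in M}\nu_f(u),
\]
and call $\mult(f)$ the \emph{multiplicity} of $f$. For $k\geq\mult(\iota)$, define
\[
r_W^{(k)}(L):=\sup\left\{\,r>0\ \middle|\ \begin{aligned}&\text{there is }\Theta:U_r\to M\text{ with }\Theta|_L=\iota,\\ &\Theta^*\omega=\tilde\omega\text{ and }\mult(\Theta)\leq k\end{aligned}\,\right\}.
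\]
For an embedded $L$ with the induced metric, we have
\[
r_W(L)=r_W^{(1)}(L)\leq r_W^{(2)}(L)\leq\dots\leq r_W^{imm}(L).
\]
One might expect symplectic rigidity to weaken gradually as $k$ grows. We show that nothing is left of it at $k=2$, both for Weinstein neighborhoods and for arbitrary compact connected symplectic manifolds with nonempty boundary.

\subsection{Setting and main results}
Throughout the paper, $(M,\omega)$ is a connected symplectic manifold without boundary, of dimension $2n\geq4$. It need not be compact, complete or K\"ahler. Volumes are measured by $\omega^n/n!$, and $\vol(M)=\infty$ is allowed.

Let $(W,\sigma)$ be a symplectic manifold of dimension $2n$. A \emph{symplectic immersion} is a smooth map $f:W\to M$ with $f^*\omega=\sigma$. We call a smooth immersion $g:W\to M$ \emph{formally symplectic} if $g^*\omega$ is cohomologous to $\sigma$ and is homotopic to $\sigma$ through nondegenerate $2$-forms. This is a homotopical condition, and every symplectic immersion satisfies it. Our first main result is the following.

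\begin{theorem}\label{main1}
Let $(W,\sigma)$ be a compact connected symplectic $2n$-manifold with nonempty boundary, and let $k\geq2$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a symplectic immersion $f:W\to M$ with $\mult(f)\leq k$.
\item[(ii)] There is a formally symplectic immersion $g:W\to M$ with $\mult(g)\leq k$, and $\vol(W)<k\vol(M)$.
\end{itemize}
Given $g$ as in \textup{(ii)}, one can choose $f$ homotopic to $g$ through smooth immersions of multiplicity at most $k$. If moreover $\vol(W)<\vol(M)$, one can make the volume of $\{\nu_f\geq2\}$ arbitrarily small.
\end{theorem}

This is proved in Section \ref{sec:moser}. The hypothesis $k\geq2$ is optimal by the nonsqueezing theorem. For subsets of the standard $\R^{2n}$ the map $g$ always exists, so we obtain the following.

\begin{corollary}\label{cor:euclid}
Let $k\geq2$. Every compact subset of $\R^{2n}$ of volume less than $k\vol(M)$ has a neighborhood that admits a symplectic immersion into $M$ of multiplicity at most $k$.
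\end{corollary}

This applies to balls, ellipsoids, polydisks and their finite disjoint unions. Our second main result determines all the radii $r_W^{(k)}(L)$ with $k\geq 2$. Let $v_n$ be the volume of the unit ball in $\R^n$, and let $\vol(L)$ be the Riemannian volume of $L$.

\begin{theorem}\label{main2}
Let $\iota:L\to M$ be a Lagrangian immersion of a closed connected manifold, equipped with any Riemannian metric. For every $k\geq\max\{2,\mult(\iota)\}$,
\[
r_W^{(k)}(L)=\left(\frac{k\vol(M)}{v_n\vol(L)}\right)^{1/n}.
\]
In particular, $r_W^{imm}(L)=\infty$.
\end{theorem}

When the target has infinite volume, the construction can be continued indefinitely.

\begin{theorem}\label{main3}
Assume that $\vol(M)=\infty$.
\begin{itemize}
\item[(i)] Every $\iota$ as in Theorem \ref{main2} extends to a symplectic immersion $T^*L\to M$ of multiplicity at most $\max\{2,\mult(\iota)\}$.
\item[(ii)] For every symplectic form $\sigma$ on $\R^{2n}$, there is a symplectic immersion $(\R^{2n},\sigma)\to M$ of multiplicity at most $2$.
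\end{itemize}
\end{theorem}

These two theorems are proved in Section \ref{sec:radii}. By (ii), the whole standard $\R^{2n}$ can be squeezed into an arbitrarily thin cylinder $B^2(\varepsilon)\times\R^{2n-2}$ with only double points. Also, every exotic symplectic $\R^{2n}$ lies over the standard one with at most two sheets.

\begin{remark}
The formula in Theorem \ref{main2} fails for $k=1$. Let $L\subset\C^n$ be closed and embedded, and let $\lambda$ be a primitive of $\omega$. An embedded Weinstein neighborhood of radius greater than $\max|\iota^*\lambda|$ would contain the graphs of $\pm\iota^*\lambda$. One of them would be a closed exact Lagrangian submanifold of $\C^n$, contrary to \cite{Gro85}. Hence $r_W(L)<\infty$, whereas $r_W^{(2)}(L)=\infty$.
\end{remark}

\subsection{Relation to previous work}
The closest result known to us is due to Guth \cite{Gut08}. Building on an observation of Polterovich, he embeds every four-dimensional ball symplectically into $\Sigma\times\R^2$, where $\Sigma$ is a punctured torus of area one. He also uses an immersion of $\Sigma$ into a disk with only double points; see \cite{HK14} for a refinement. It follows from his work that nonsqueezing fails for two-to-one immersions into a cylinder. That construction relies on linear maps and a product structure. It does not address general sources and targets, or the sharp volume bound.

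Katok \cite{Kat73} showed that embedding obstructions for Euclidean domains, other than volume, disappear if a subset of small volume may be discarded from the source. Sackel, Song, Varolgunes and Zhu \cite{SSVZ24} study how large this subset has to be. In Theorem \ref{main1} nothing is discarded, and the multiplicity bound holds at every point.

Without a bound on the multiplicity, flexibility is known. Gromov proved $h$-principles for symplectic immersions of positive codimension and for symplectic embeddings of open manifolds in codimension at least two; see \cite[3.4.2]{Gro86} and \cite{EM02}. In codimension zero there is a version of Moser's stability theorem with regular homotopies in place of isotopies, which to our knowledge goes back to Gromov and Ginzburg. See Datta and Islam \cite{DI09}, and Datta and Mukherjee \cite{DM14} for the contact analogue. We therefore do not regard the bare equality $r_W^{imm}(L)=\infty$ as essentially new. What is new, as far as we know, is the control of the multiplicity and its sharpness. In contact geometry, codimension zero \emph{embeddings} of open manifolds are flexible when the target is overtwisted \cite[Corollary 1.4]{BEM15}. Theorem \ref{main1} places no such condition on the target.

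Two of our tools are borrowed. The contraction of a symplectic disk in Lemma \ref{lem:contract} is an elementary case of Gromov's codimension two construction. The decomposition of a collar into bumps imitates Grauert's bump method in complex analysis \cite{HL88}.

\subsection{Features of the proof and further questions}
As in \cite{Yam25}, the difficulty with Moser's method \cite{Mos65} is that its flow may leave the domain before time $1$. There, the domain is shrunk until this cannot happen. Here, we extend the immersion over a collar each time the flow is about to leave. No curvature estimate is needed, because the only cost of the extension is volume. The one $h$-principle that we quote is Gromov's theorem on symplectic forms on open manifolds, and Theorems \ref{main2} and \ref{main3} do not use it.

Our results are existence statements. We do not determine the homotopy type of the space of symplectic immersions of multiplicity at most $k$, and we obtain no new bound for the embedded radius $r_W(L)$.

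\section{Strategy of the proof and outline of the paper}\label{sec:strategy}

\subsection{Strategy of the proof}
The central task is to pass from an immersion of a compact domain $W_0$ to an immersion of a larger domain $W_1$, obtained by adding a collar.

\medskip\noindent\textbf{Step 1.}
We cut the collar into finitely many bumps. Each bump lies in a Darboux box standing on the boundary of the region already built. The boxes are congruent and very small, and their total volume barely exceeds that of the collar.

\medskip\noindent\textbf{Step 2.}
We reserve a place for each box in the part of $M$ not covered by $W_0$, using at most $k$ layers. Since the boxes are small, only their total volume matters.

\medskip\noindent\textbf{Step 3.}
We add the bumps one at a time, sending each to its reserved place.

\medskip\noindent\textbf{Step 4.}
For Theorem \ref{main1}, we first work on a thin neighborhood of a spine of $W$. There we deform $g^*\omega$ to $\sigma$ by alternating short Moser flows with the extension of Steps 1--3. A final extension then covers all of $W$.

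\subsection{Resolution}
The problem is in Step 3. The base of the next box is already mapped to $M$, in a complicated position unrelated to the reserved place. However, the base is the product of a symplectic cube of codimension two and an interval, and any two germs of symplectic embeddings along such a set are Hamiltonian isotopic. We regard the current immersion as an embedding into a manifold $X$ that lies over $M$ with at most $k$ sheets, and we move the base by a Hamiltonian isotopy \emph{of $X$}. This distorts the region already built, but the region stays in $X$, so the multiplicity bound is preserved.

The isotopy drags other parts of the region close to the new position of the base, and they block the box. We therefore slit $X$ just above the base and attach the box as a new sheet. This is where a second sheet is indispensable. The slits can be placed where $X$ had only one sheet, so these overlaps never accumulate.

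\subsection{Outline of the paper}
Section \ref{sec:plates} shows how to move the base of a box. Section \ref{sec:bumps} carries out Step 1, and Section \ref{sec:domains} describes the slitting. Section \ref{sec:extension} combines them into the extension theorem. Theorem \ref{main1} is proved in Section \ref{sec:moser}, and Theorems \ref{main2} and \ref{main3} in Section \ref{sec:radii}. Four elementary lemmas are collected in Appendix \ref{sec:app}.

\section{Transitivity on plates}\label{sec:plates}

We use coordinates $(z_1,\dots,z_{n-1},w)$ on $\R^{2n}=\C^n$, with $w=x+\sqrt{-1}\,y$. For $a,b>0$, put
\[
\Pi:=[-a/2,a/2]^{2n-1},\qquad B:=\Pi\times[0,b],
\]
where the last coordinate is $y$. We identify $\Pi$ with the base $\Pi\times\{0\}$ of $B$.

From now on, an \emph{embedding of a compact subset} of a $2n$-manifold means an embedding of some open neighborhood of it. A \emph{plate} in a symplectic $2n$-manifold is a symplectic embedding of $\Pi$ in this sense. All Hamiltonian isotopies are compactly supported.

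\begin{lemma}\label{lem:contract}
Let $O$ be a neighborhood of $\Pi$ and $O'$ a neighborhood of $0$ in $\R^{2n}$. There is a smooth path $\psi_s$, $s\in[0,1]$, of symplectomorphisms of $\R^{2n}$ such that $\psi_0=\mathrm{id}$, $\psi_s(\Pi)\subset O$ for all $s$, and $\psi_1(\Pi)\subset O'$.
\end{lemma}

\begin{proof}
Put $P:=[-a/2,a/2]^2\subset\C$, so that $\Pi=P^{n-1}\times[-a/2,a/2]$. Choose a concentric open square $P_+$ with $P\subset P_+\subset(-a,a)^2$, and an open disk $\Delta\subset P$ centered at $0$, such that $P_+^{n-1}\times\Delta\subset O$ and $\Delta^n\subset O'$.

We first work in $\C^2$. We claim that, for every open disk $\Delta'$ centered at $0$, there are a smaller such disk $\Delta''$ and a Hamiltonian isotopy of $P_+\times\Delta'$ whose final map sends $P\times\Delta''$ into $\Delta\times\Delta'$. For $N>0$, the map
\[
\kappa:P_+\to\C,\qquad \kappa(u+\sqrt{-1}\,v):=\sqrt{(v+a)/N}\;e^{-2\sqrt{-1}Nu},
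\]
preserves the area form. For large $N$ its image lies in $\Delta'$. For $0\leq s<\pi/2$, put
\[
e_s(\zeta):=\bigl((\cos s)\,\zeta,\ (\sin s)\,\kappa(\zeta)\bigr)\in P_+\times\Delta'.
\]
Each $e_s$ is an embedding of $P_+$. It pulls the standard form $\omega_0$ back to the area form, since $\cos^2s+\sin^2s=1$.

Consequently the covector field $\omega_0(\partial_se_s,\,\cdot\,)$ along $e_s$ pulls back to a closed, hence exact, form on $P_+$. The image of $e_s$ is a graph over a square in the first factor. We may thus extend a primitive, affinely in the second variable, to a function whose differential along the image is $\omega_0(\partial_se_s,\,\cdot\,)$. Cutting it off away from $e_s(P)$ gives a Hamiltonian isotopy of $P_+\times\Delta'$ that carries $e_0|_P$ to $e_s|_P$. We stop at a time $s<\pi/2$ with $(\cos s)P\subset\Delta$. Then $P\times\{0\}$ is sent into $\Delta\times\Delta'$, and the claim follows by continuity.

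Applying the claim repeatedly, we obtain disks $\Delta=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_{n-1}$ and Hamiltonian isotopies $\Phi^i$ of $P_+\times\Delta_{i-1}$ whose final maps send $P\times\Delta_i$ into $\Delta\times\Delta_{i-1}$. Extend $\Phi^i$ by the identity to $\C^2$, and let it act on $\C^n$ through the variables $(z_i,w)$.

Now apply the linear flow $(x,y)\mapsto(e^{-s}x,e^sy)$ until $\Pi$ is contained in $P^{n-1}\times\Delta_{n-1}$. This flow maps $\Pi$ into itself. Then apply $\Phi^{n-1},\dots,\Phi^1$ in this order. During these isotopies the image of $\Pi$ stays in $P_+^{n-1}\times\Delta$. After $\Phi^i$, it lies in $P^{i-1}\times\Delta^{n-i}\times\Delta_{i-1}$. At the end it lies in $\Delta^n$.
\end{proof}

\begin{proposition}\label{prop:plates}
Let $X$ be a connected symplectic $2n$-manifold without boundary. Every nonempty open subset of $X$ contains a plate. If $e_0$ and $e_1$ are plates in $X$, there is a Hamiltonian diffeomorphism $\phi$ of $X$ with $\phi\circ e_0=e_1$ near $\Pi$.
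\end{proposition}

\begin{proof}
For the first assertion, compose the map $\psi_1$ of Lemma \ref{lem:contract} with a small Darboux chart. For the second, we may assume by Lemma \ref{lem:isotopy} that $e_0=e_1$ on an open neighborhood $O'$ of $0$. Let $O$ be an open neighborhood of $\Pi$ on which both are defined, and take $\psi_s$ from Lemma \ref{lem:contract}. Then $e_0\circ\psi_s$ and $e_1\circ\psi_s$ are paths of plates which agree near $\Pi$ when $s=1$. Lemma \ref{lem:isotopy}(i) completes the proof.
\end{proof}

The image of $\Pi$ under any smooth embedding has arbitrarily small neighborhoods which it does not disconnect. Hence removing it from a connected $2n$-manifold leaves a connected manifold. The same holds for closed coordinate cubes and balls. We use this without further comment.

\section{Decomposition of a collar into bumps}\label{sec:bumps}

Let $(V,\sigma)$ be a symplectic $2n$-manifold without boundary. A \emph{collar pair} in $V$ is a pair of compact connected domains
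\[
W_0=\{h\leq0\}\subset W_1=\{h\leq1\}
\]
with nonempty boundaries, where $h:V\to\R$ is smooth and has no critical value in $[0,1]$.

\begin{definition}\label{def:bump}
Let $Y\subset Y'$ be compact subsets of $V$. We say that $Y'$ is obtained from $Y$ by a \emph{bump of size $(a,b)$} if there is a symplectic embedding $\Psi$ of $B=\Pi\times[0,b]$ into $V$ such that
\[
B\cap\Psi^{-1}(Y)=\Pi\quad\text{and}\quad Y'\subset Y\cup\Psi(\Int B).
\]
\end{definition}

In this situation $\Psi(B)$ does not meet the interior of $Y$.

\begin{proposition}\label{prop:bumps}
Let $W_0\subset W_1$ be a collar pair, and let $v>\vol(W_1\setminus W_0)$. There are arbitrarily small $a>0$ with the following property. For some positive integers $q$ and $m$ with $qa^{2n}<v$, there are compact sets
\[
W_0=Y_0\subset Y_1\subset\dots\subset Y_{qm}=W_1,
\]
each obtained from the preceding one by a bump of size $(a,a/m)$.
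\end{proposition}

\begin{proof}
Put $C:=h^{-1}([0,1])$. Since $dh\neq0$ on $C$, the Darboux--Carath\'eodory theorem gives Darboux charts covering $C$ in which $y=h$. Cover $C$ by finitely many closed balls $E_l$, each contained in such a chart, and put
\[
C_l:=(C\cap E_l)\setminus\bigcup_{l'<l}\Int E_{l'}.
\]
These compact sets cover $C$, and $\sum_l\vol(C_l)=\vol(C)$. Fix $\lambda>1$ with $\lambda^{2n}\vol(C)<v$.

Let $\eta$ be the reciprocal of a large integer, and put $a:=\lambda\eta$. In the $l$-th chart, take the closed cubes of the grid $\eta\mathbb{Z}^{2n}$ that lie in $\{0\leq y\leq1\}$ and meet $C_l$. Let $q$ be the total number of cubes taken from all charts. Since each $C_l$ is compact, $\limsup_{\eta\to0}q\eta^{2n}\leq\vol(C)$. Hence, for small $\eta$, we have $qa^{2n}<v$, and the concentric closed cubes of side $2a$ still lie in their charts. Fix such an $\eta$.

Let $J\subset[0,1]$ be one of the grid intervals, and let $R_1,\dots,R_p$ be the chosen cubes whose $y$-range is $J$. They cover $h^{-1}(J)$. Denote by $R_\alpha^+$ and $R_\alpha^{++}$ the concentric cubes of sides $a$ and $2a$. Choose smooth functions $\rho_\alpha\geq0$ on $V$ such that
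\[
\supp\rho_\alpha\subset\Int R_\alpha^+,\qquad \sum_\alpha\rho_\alpha\leq1\ \text{ on }V,\qquad \sum_\alpha\rho_\alpha=1\ \text{ on }h^{-1}(J).
\]
Let $m\geq2$ and put $\delta:=\eta/m$. If $m$ is large, Lemma \ref{lem:straight} gives symplectic embeddings $\Xi_\alpha$ of $R_\alpha^{++}$ into the corresponding charts with
\begin{equation}\label{eq:straight}
\bigl(h-\delta(\rho_1+\dots+\rho_{\alpha-1})\bigr)\circ\Xi_\alpha=y,\qquad \supp\rho_\alpha\subset\Xi_\alpha(\Int R_\alpha^+).
\end{equation}
There are finitely many $J$ and $\alpha$, so one $m$ works for all of them.

Divide $J$ into $m$ intervals $[\tau,\tau+\delta]$. For each of them, put
\[
H_\alpha:=h-\tau-\delta(\rho_1+\dots+\rho_\alpha)\qquad(0\leq\alpha\leq p).
\]
The sets $\{H_\alpha\leq0\}$ increase from $\{h\leq\tau\}$ to $\{h\leq\tau+\delta\}$. We check that each step is a bump with $b:=a/m=\lambda\delta$. Let $c_\alpha\in\R^{2n-1}$ consist of the first $2n-1$ coordinates of the center of $R_\alpha$, and put
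\[
\Psi(\xi,y):=\Xi_\alpha(c_\alpha+\xi,\ \tau+y)\qquad\text{for }(\xi,y)\text{ near }B.
\]
This is defined because $b\leq a/2$. By \eqref{eq:straight} we have $H_{\alpha-1}\circ\Psi=y$, which gives the first condition of Definition \ref{def:bump}. A point with $H_\alpha\leq0<H_{\alpha-1}$ lies in $\supp\rho_\alpha$ and satisfies $0<H_{\alpha-1}\leq\delta<b$. By \eqref{eq:straight} it lies in $\Psi(\Int B)$, which gives the second condition.

The interval $J$ thus contributes $pm$ bumps. Going through all $J$ in increasing order, we obtain $qm$ bumps.
\end{proof}

\section{Riemann domains and flaps}\label{sec:domains}

A \emph{Riemann domain} over $M$ is a connected Hausdorff manifold $X$ without boundary, together with a local diffeomorphism $\pi:X\to M$. We give $X$ the symplectic form $\pi^*\omega$ and write $\nu_X:=\nu_\pi$. All such projections are denoted by $\pi$. We say that $X$ is \emph{$k$-sheeted} if $\nu_X\leq k$. In that case, every symplectic embedding into $X$ projects to a symplectic immersion of multiplicity at most $k$.

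Let $\Theta$ be a smooth embedding of $B$ into $M$. Suppose that, for some $\delta\in(0,b)$, it has a lift $\tilde\Theta$ to $X$ defined near $\Pi\times[0,\delta]$. Put
\[
X^-:=X\setminus\tilde\Theta(\Pi\times\{\delta\}),\qquad O:=\Int B\cap\{y<\delta\}.
\]
Glue $\Int B$ to $X^-$ by the open embedding $\tilde\Theta|_O$, and call the result $X'$. It maps to $M$ by $\pi$ on $X^-$ and by $\Theta$ on $\Int B$. We say that $X'$ is obtained by \emph{attaching a flap} along $\Theta$, and we call the removed set the \emph{slit}.

\begin{lemma}\label{lem:flap}
The space $X'$ is a Riemann domain, and
\[
\nu_{X'}\leq\nu_X+\mathbf{1}_{\Theta(\Int B)}.
\]
\end{lemma}

\begin{proof}
The space $X'$ is connected because $X^-$ and $\Int B$ are. To see that it is Hausdorff, it suffices to show that the graph of $\tilde\Theta|_O$ is closed in $\Int B\times X^-$. Suppose that $o_i\in O$ converge to a point $o\in\Int B\setminus O$. Then $y(o)=\delta$, so $\tilde\Theta(o_i)$ converges in $X$ to a point of the slit. Thus it has no limit in $X^-$. The remaining assertions follow from the construction.
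\end{proof}

\begin{lemma}\label{lem:onebump}
Let $Y'$ be obtained from $Y$ by a bump $\Psi$, and let $j$ be a symplectic embedding of $Y$ into a Riemann domain $X$. Let $\Theta$ be a symplectic embedding of $B$ into $M$ with $\pi\circ j\circ\Psi=\Theta$ near $\Pi$. Attach a flap along $\Theta$, using the lift $\tilde\Theta=j\circ\Psi$ and any sufficiently small $\delta$. Then there is a symplectic embedding $j'$ of $Y'$ into $X'$ which equals $j$ near $Y$.
\end{lemma}

\begin{proof}
Let $N$ be an open neighborhood of $Y$ on which $j$ is an embedding. Take $\delta$ so small that $j\circ\Psi$ is defined and lifts $\Theta$ near $\Pi\times[0,\delta]$. By Definition \ref{def:bump}, the set
\[
N^-:=N\setminus\Psi(\Pi\times[\delta,b])
\]
is an open neighborhood of $Y$, and $N^-\cup\Psi(\Int B)$ is an open neighborhood of $Y'$. Since $j$ is injective, $j(N^-)\subset X^-$. Define $j':=j$ on $N^-$ and $j':=\Psi^{-1}$ on $\Psi(\Int B)$.

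The two sets intersect in $\Psi(O)$, where the definitions agree by the gluing. Both are symplectic embeddings. Finally, suppose that a point of $N^-$ and a point of $\Psi(\Int B)$ have the same image. This image lies in the glued region $\tilde\Theta(O)=j(\Psi(O))$. So both points lie in $\Psi(O)$, and they coincide.
\end{proof}

\section{Extension over a collar}\label{sec:extension}

Fix $k\geq2$. The following notion records the part of $M$ that is still available.

\begin{definition}
A \emph{room} for a $k$-sheeted Riemann domain $X$ is a connected open set $G\subset M$ which meets $\pi(X)$ and on which $\nu_X\leq k-1$.
\end{definition}

\begin{theorem}\label{thm:extension}
Let $W_0\subset W_1$ be a collar pair. Let $A\subset\Int W_0$ be a compact set, possibly empty, such that $W_0\setminus A$ is connected. Let $j$ be a symplectic embedding of $W_0$ into a $k$-sheeted Riemann domain $X$, and let $G$ be a room for $X$ which meets $\pi(X\setminus j(A))$. Assume that
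\begin{equation}\label{eq:volume}
\vol(W_1\setminus W_0)<\ell\,\bigl(\vol(G)-\vol(W_0)\bigr)
\end{equation}
for an integer $\ell$ with $1\leq\ell\leq k$. Then, for every $\varepsilon>0$, there are a $k$-sheeted Riemann domain $X'$ and a symplectic embedding $j'$ of $W_1$ into $X'$ with the following properties.
\begin{itemize}
\item[(a)] On $W_0$, the maps $\pi\circ j$ and $\pi\circ j'$ are homotopic through symplectic immersions of multiplicity at most $k$. The homotopy is constant near $A$.
\item[(b)] The set $\{\nu_{X'}>\ell\}$ has volume less than $\vol(W_0)+\varepsilon$.
\item[(c)] If $\ell=1$, then $X'$ has a room $G'\subset G$ which meets $\pi(j'(\partial W_1))$ and satisfies $\vol(G\setminus G')<\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Whenever $W_0$ is embedded in a connected $2n$-manifold, the complement of the image of $A$ is connected. Indeed, $W_0\setminus A$ is connected, and a path coming from outside first meets $W_0$ on its boundary. Every Hamiltonian isotopy of a Riemann domain below is supported in this complement.

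\medskip\noindent\emph{Step 1: the free region.}
By a Hamiltonian isotopy, we arrange that some point of $j(\partial W_0)$ lies over $G$. We still write $j$ for the resulting embedding. Let $N$ be a connected, relatively compact, open neighborhood of $j(W_0)$ in $X$, and put
\[
F:=G\setminus\pi(\overline N).
\]
By \eqref{eq:volume}, we can take $N$ so small that $\vol(\overline N)<\vol(W_0)+\varepsilon/2$ and
\[
\vol(W_1\setminus W_0)<v<\ell\vol(F)
\]
for some number $v$. We discard the rest of $X$ and regard $N$ as a Riemann domain. The open set $N_*:=(N\setminus j(W_0))\cap\pi^{-1}(G)$ is nonempty.

\medskip\noindent\emph{Step 2: cubes and docks.}
Apply Proposition \ref{prop:bumps} with this $v$, taking $a$ so small that Lemma \ref{lem:packing} applies to $F$ and $v/\ell$. We obtain sets $Y_0\subset\dots\subset Y_{qm}$ and bumps $\Psi_1,\dots,\Psi_{qm}$ of size $(a,a/m)$, with $qa^{2n}<v$. We also obtain more than $q/\ell$ disjoint closed Darboux cubes in $F$, of side greater than $a$. Let $Q$ be their union.

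Divide the indices $1,\dots,qm$ into $q$ groups of $m$. Assign to the $\alpha$-th group one of the cubes, denoted by $Q_\alpha$, in such a way that each cube is assigned at most $\ell$ times. Choose pairwise disjoint closed coordinate balls $K_1,\dots,K_q\subset F$, of total volume less than $\varepsilon/2$, such that $K_\alpha$ is centered at a point of $\partial Q_\alpha$ and meets no other cube. We call them the \emph{docks}, and put $K:=\bigcup_\alpha K_\alpha$.

\medskip\noindent\emph{Step 3: a corridor through the docks.}
Pick $p_0\in N_*$. The set $G\setminus Q$ is connected. So it contains a smoothly embedded compact arc $\gamma$ which starts at $\pi(p_0)$ and whose interior meets every $\Int K_\alpha$. Since $2n\geq4$, the set $G\setminus(\gamma\cup K)$ is connected. It meets the open set $\pi(N_*)$, because $\pi(N_*)\cap K=\emptyset$. Lemma \ref{lem:connected} therefore gives a connected open set $G'\subset G$ with
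\begin{equation}\label{eq:newroom}
\overline{G'}\cap(\gamma\cup K)=\emptyset,\qquad G'\cap\pi(N_*)\neq\emptyset,\qquad \vol(G\setminus G')<\varepsilon.
\end{equation}

Thicken $\gamma$ to a smooth embedding $\Theta_0$ of $B$ into $G\setminus(Q\cup\overline{G'})$, such that $y\mapsto\Theta_0(0,y)$ parametrizes $\gamma$. It need not be symplectic. If the thickening is thin and $\delta$ is small, then near $\Pi\times[0,\delta]$ it lifts to $N_*$ through $p_0$. Attach the corresponding flap to $N$, and call the result $X_0$. The slit misses $j(W_0)$, so $j$ gives an embedding $j_0$ of $W_0$ into $X_0$. Put $\Omega:=\Theta_0(\Int B)$. The flap provides a section $\mathsf s:\Omega\to X_0$ of $\pi$.

\medskip\noindent\emph{Step 4: places for the boxes.}
By translations, $m$ disjoint copies of $B=\Pi\times[0,a/m]$ fit into $\Int Q_\alpha$. The set $\Int Q_\alpha\cup\Int K_\alpha$ is connected and contains the nonempty open set $\Omega\cap\Int K_\alpha$. Using Proposition \ref{prop:plates}, we move the $m$ bases into $\Omega\cap\Int K_\alpha$ one at a time. Each time we use a Hamiltonian diffeomorphism of $\Int Q_\alpha\cup\Int K_\alpha$ supported away from the other bases, and we apply it to all $m$ boxes. We obtain symplectic embeddings $\Theta_i$ of $B$, for $i$ in the $\alpha$-th group, such that
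\begin{equation}\label{eq:places}
\Theta_i(B)\subset\Int Q_\alpha\cup\Int K_\alpha,\qquad \Theta_i(\Pi)\subset\Omega\cap\Int K_\alpha.
\end{equation}
Within one group the sets $\Theta_i(B)$ are disjoint. Since the docks are disjoint, all $qm$ bases $\Theta_i(\Pi)$ are disjoint.

\medskip\noindent\emph{Step 5: adding the bumps.}
We construct by induction Riemann domains $X_i$ and symplectic embeddings $j_i$ of $Y_i$ into $X_i$. We require that $j_i=j_0$ near $A$, and that the slits made so far miss $\mathsf s(\Theta_{i'}(\Pi))$ for all $i'>i$.

Suppose that $X_{i-1}$ and $j_{i-1}$ are given. Then $j_{i-1}\circ\Psi_i$ and $\mathsf s\circ\Theta_i$ define plates in $X_{i-1}$. The first avoids $j_{i-1}(A)$ because $A\subset\Int Y_{i-1}$. The second avoids it because it lies over $F$, while $j_{i-1}(A)$ lies over $\pi(N)$. By Proposition \ref{prop:plates}, there is a Hamiltonian diffeomorphism $\phi_i$ of $X_{i-1}$, supported away from $j_{i-1}(A)$, such that
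\[
\phi_i\circ j_{i-1}\circ\Psi_i=\mathsf s\circ\Theta_i\quad\text{near }\Pi.
\]
Apply Lemma \ref{lem:onebump} to $\phi_i\circ j_{i-1}$ and $\Theta_i$, with $\delta$ so small that $\Theta_i(\Pi\times[0,\delta])$ misses all the other bases. This gives $X_i$ and $j_i$. At the end, put $X':=X_{qm}$ and $j':=j_{qm}$.

\medskip\noindent\emph{Step 6: counting the sheets.}
By Lemma \ref{lem:flap}, each $\nu_{X_i}$ is bounded by
\[
\bar\nu:=\nu_N+\mathbf 1_\Omega+\sum_{i=1}^{qm}\mathbf 1_{\Theta_i(B)}.
\]
The first term vanishes on $F$. The second vanishes on $Q$ and outside $G$. By \eqref{eq:places}, the last sum is at most $\ell$ on $Q$, at most $1$ on $K\setminus Q$, and zero elsewhere. Since $Q\cup K\subset F\subset G$, we obtain
\[
\bar\nu\leq
\begin{cases}
k&\text{on }M\setminus G,\\
(k-1)+1&\text{on }G\setminus F,\\
\ell&\text{on }Q,\\
2&\text{on }K\setminus Q,\\
1&\text{on }F\setminus(Q\cup K).
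\end{cases}
\]
As $k\geq2$, every $X_i$ is $k$-sheeted.

The embedding of $W_0$ has been changed only by Hamiltonian isotopies of $k$-sheeted domains, supported away from the image of $A$. Projecting them to $M$ proves (a). The set $\{\bar\nu>\ell\}$ is contained in $\pi(\overline N)\cup K$, which proves (b).

Finally, let $\ell=1$. The set $G'$ misses $\Omega\cup K$, so $\bar\nu\leq\max\{k-1,1\}=k-1$ on $G'$. The slits are nowhere dense. Hence, by \eqref{eq:newroom}, some point of $N_*$ over $G'$ survives in $X'\setminus j'(A)$. One more Hamiltonian isotopy moves a point of $j'(\partial W_1)$ to that point. This does not affect (a) or (b), and it proves (c).
\end{proof}

\section{Moser's argument with bounded multiplicity}\label{sec:moser}

We use the following form of Gromov's $h$-principle for symplectic forms; see \cite{Gro69} and \cite[Section 10.2]{EM02}.

\begin{theorem}[Gromov]\label{thm:gromov}
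Let $V$ be a connected noncompact manifold without boundary. If two cohomologous symplectic forms on $V$ are homotopic through nondegenerate $2$-forms, then they are homotopic through symplectic forms in the same cohomology class.
\end{theorem}

Let $W$ be as in Theorem \ref{main1}. We regard it as a domain in a slightly larger symplectic manifold without boundary. Since $W$ is connected and $\partial W\neq\emptyset$, it carries a Morse function with no critical point of index $2n$, for which $\partial W$ is the maximal level and is regular. Let $\varphi_s$, $s\geq0$, be its downward gradient flow, and put $W^s:=\varphi_s(W)$. For $s>s'$, the domains $W^s\subset W^{s'}$ form a collar pair. The \emph{spine}
\[
S:=\bigcap_{s\geq0}W^s
\]
is compact. It is the union of the finitely many descending cells of the critical points, and their largest dimension $d$ is at most $2n-1$. In particular $S$ has measure zero.

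\begin{lemma}\label{lem:spine}
Let $g:W\to M$ be a smooth immersion with $\mult(g)\leq k$, where $k\geq2$. After a small homotopy of $g$ through such immersions, the following holds. For every $v<\vol(M)$ and all large $s$, the Riemann domain $(\Int W^s,g)$ has a room of volume greater than $v$.
\end{lemma}

\begin{proof}
Since $W$ is compact, all maps that are $C^1$-close to $g$ are immersions and are injective on balls of a uniform radius. Hence distinct points with a common image cannot merge in a limit. It follows that the immersions of multiplicity at most $k$ form a $C^1$-open set.

By the multijet transversality theorem, we may therefore assume the following. For any two cells $e,e'$ of $S$, the map $g\times g$ on $\{\,(p,p')\in e\times e'\mid p\neq p'\,\}$ is transverse to the diagonal of $M\times M$. Let $Z\subset M$ be the set of points with at least two preimages in $S$. It is compact, and it is covered by smooth images of manifolds of dimension at most
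\[
2d-2n\leq d-1\leq2n-2.
\]
So $Z$ has measure zero, $M\setminus Z$ is connected, and $g(S)\not\subset Z$.

Choose a connected open set $G$, relatively compact in $M\setminus Z$, which meets $g(S)$ and has volume greater than $v$. For large $s$, no point of $\overline G$ has two preimages in $W^s$. Otherwise, in the limit, two distinct points of $S$ would have the same image in $\overline G$. Since $k-1\geq1$, the set $G$ is a room.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (i). Then $f$ itself is formally symplectic, and
\[
\vol(W)=\int_M\nu_f\,\frac{\omega^n}{n!}.
\]
Take $p\in\partial W$. Choose a neighborhood of each of the at most $k$ preimages of $f(p)$ on which $f$ is an embedding. Every point near $f(p)$ has all its preimages in these neighborhoods. A nonempty open set of such points is missed by the neighborhood of the boundary point $p$, and $\nu_f\leq k-1$ on this set. Hence $\vol(W)<k\vol(M)$, and (ii) holds.

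Conversely, assume (ii). Put $\ell:=1$ if $\vol(W)<\vol(M)$, and $\ell:=k$ otherwise. Choose $v<\vol(M)$, and then an arbitrarily small $\varepsilon>0$, such that
\begin{equation}\label{eq:choice}
\vol(W)<\ell(v-\varepsilon)\quad\text{and}\quad 2\varepsilon<v.
\end{equation}
Perturb $g$ as in Lemma \ref{lem:spine}; it remains formally symplectic. By Theorem \ref{thm:gromov}, there is a path $\sigma_t$ of cohomologous symplectic forms on $\Int W$ from $\sigma_0=g^*\omega$ to $\sigma_1=\sigma$. We use it only near the compact set $W^1$. There we may replace it by a sufficiently fine polygonal approximation. Thus $\partial_t\sigma_t=d\mu_t$ with $\mu_t$ piecewise constant in $t$.

Take $s\geq1$ so large that $X:=(\Int W^s,g)$ has a room of volume greater than $v$, and that $W^s$ has volume less than $\varepsilon$ with respect to every $\sigma_t$. Put
\[
W_0:=W^{s+2}\subset W':=W^{s+1}\subset X.
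\]
Define Moser's vector field by $\sigma_t(\mathcal X_t,\,\cdot\,)=-\mu_t$. It is bounded on $W'$. So for a sufficiently fine partition $0=t_0<\dots<t_I=1$, its flow from time $t_{i+1}$ back to time $t_i$ keeps $W_0$ inside $\Int W'$. This flow gives symplectic embeddings
\[
\Phi_i:(W_0,\sigma_{t_{i+1}})\to(W',\sigma_{t_i}),
\]
each smoothly isotopic in $W'$ to the inclusion.

We claim that for each $i$ there is a symplectic embedding $j_i$ of $(W_0,\sigma_{t_i})$ into a $k$-sheeted Riemann domain with the following two properties. The domain has a room of volume greater than $v$, and $\pi\circ j_i$ is homotopic to $g|_{W_0}$ through smooth immersions of multiplicity at most $k$.

For $i=0$, take the inclusion into $X$. Given $j_i$, apply Theorem \ref{thm:extension} to the collar pair $W_0\subset W'$ with the form $\sigma_{t_i}$, with $A=\emptyset$, and with $1$ in place of $\ell$. Condition \eqref{eq:volume} holds because $\varepsilon<v-\varepsilon$. We obtain a symplectic embedding $j_i'$ of $(W',\sigma_{t_i})$. By (c), with a sufficiently small error, the new room still has volume greater than $v$. By (a), the map $j_{i+1}:=j_i'\circ\Phi_i$ has the required properties. This proves the claim.

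Finally, apply Theorem \ref{thm:extension} to $j_I$ and the collar pair $W_0\subset W$, with the form $\sigma$, with $A=\emptyset$, and with the integer $\ell$ chosen above. Condition \eqref{eq:volume} follows from \eqref{eq:choice}. We obtain a symplectic immersion $f:=\pi\circ j':W\to M$ with $\mult(f)\leq k$. The maps
\[
f,\qquad f\circ\varphi_{s+2},\qquad g\circ\varphi_{s+2},\qquad g
\]
are successively homotopic through immersions of multiplicity at most $k$. If $\ell=1$, then (b) shows that $\{\nu_f\geq2\}$ has volume less than $2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euclid}]
Take a small compact neighborhood with smooth boundary, and join its components by thin tubes. This gives a compact connected domain $W\subset\R^{2n}$ with $\vol(W)<k\vol(M)$. Let $g$ be multiplication by a small constant $c>0$, followed by a Darboux chart of $M$. Then $g$ is an embedding and $g^*\omega=c^2\sigma$. Since $\sigma$ is exact, $g$ is formally symplectic, and Theorem \ref{main1} applies.
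\end{proof}

\section{Computation of the radii}\label{sec:radii}

Let $\iota:L\to M$ and $k$ be as in Theorem \ref{main2}, and let $D_r$ be the closure of $U_r$. We have $\vol(D_r)=v_nr^n\vol(L)$. Since $n\geq2$, the sets $D_r\setminus L$ and $\partial D_r$ are connected.

\begin{lemma}\label{lem:start}
Let $\varepsilon>0$. For all small $\rho>0$, there is a symplectic embedding $j$ of $D_\rho$ into a $k$-sheeted Riemann domain $X$ such that $\pi\circ j|_L=\iota$ and $X$ has a room $G$ with $\vol(M\setminus G)<\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Theta$ be given by Theorem \ref{thm:weinstein}. It is locally injective and $L$ is compact, so it has multiplicity at most $k$ on $U_{3\rho}$ for small $\rho$. The set $\iota(L)$ has measure zero, and it has connected complement because $n\geq2$. By Lemma \ref{lem:connected}, for small $\rho$ some component $G$ of $M\setminus\Theta(D_{2\rho})$ satisfies $\vol(M\setminus G)<\varepsilon$.

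Since $M$ is connected, $G$ has a boundary point, and this point is $\Theta(p)$ for some $p\in D_{2\rho}$. Let $X$ be the union of $U_{2\rho}$ and a small open ball about $p$ in $U_{3\rho}$ on which $\Theta$ is injective. Put $\pi:=\Theta|_X$, and let $j$ be the inclusion. Then $G$ meets $\pi(X)$, and $\nu_X\leq1$ on $G$.
\end{proof}

As $L$ is nowhere dense in $X$, this room also meets $\pi(X\setminus j(L))$.

\begin{proof}[Proof of Theorem \ref{main2}]
If $U_r$ has a symplectic immersion of multiplicity at most $k$, then $v_nr^n\vol(L)\leq k\vol(M)$. This gives the upper bound.

Conversely, suppose that $\vol(D_r)<k\vol(M)$. Choose $\varepsilon>0$ with $\vol(D_r)<k(\vol(M)-2\varepsilon)$. Take $\rho<r$ as in Lemma \ref{lem:start}, so small that $\vol(D_\rho)<\varepsilon$. Theorem \ref{thm:extension} applies to $D_\rho\subset D_r$ with $A=L$ and $\ell=k$. The resulting map $\pi\circ j'$ is a symplectic immersion of $D_r$ of multiplicity at most $k$, and it equals $\iota$ on $L$ by (a). This proves the formula. Letting $k\to\infty$ gives $r_W^{imm}(L)=\infty$.
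\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For (i), put $k:=\max\{2,\mult(\iota)\}$ and take $\rho$, $j$, $X$ and $G$ from Lemma \ref{lem:start}. Put $W_{-1}:=L$ and $W_i:=D_{\rho+i}$ for $i\geq0$.

For (ii), put $k:=2$ and $X:=G:=M$. Put $W_{-1}:=\emptyset$, and let $W_i\subset\R^{2n}$ be the closed round ball of radius $\rho+i$ for $i\geq0$. For small $\rho$, Darboux's theorem gives a symplectic embedding $j$ of $(W_0,\sigma)$ into $X$.

In both cases the room has infinite volume, and each $W_i\setminus W_{i-1}$ is connected. Apply Theorem \ref{thm:extension} successively to $W_i\subset W_{i+1}$ for $i=0,1,2,\dots$, with $A=W_{i-1}$ and $\ell=1$. By (c), each new room has infinite volume and meets the image of $\partial W_{i+1}$. So the hypotheses hold again at the next stage.

We obtain symplectic immersions $f_i:W_i\to M$ of multiplicity at most $k$, and $f_{i+1}=f_i$ near $W_{i-1}$ by (a). They stabilize on every compact set and define a symplectic immersion $f$ of $\bigcup_iW_i$. On any finite set, $f$ agrees with some $f_i$. Hence $\mult(f)\leq k$. In case (i), we also have $f|_L=\iota$.
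\end{proof}

\appendix
\section{Four elementary lemmas}\label{sec:app}

\begin{lemma}\label{lem:isotopy}
Let $X$ be a symplectic $2n$-manifold without boundary.
\begin{itemize}
\item[(i)] Let $e_s$, $s\in[0,1]$, be a smooth path of symplectic embeddings of a compact convex set $C\subset\R^{2n}$ into $X$. There is a Hamiltonian isotopy $\phi_s$ of $X$ with $\phi_s\circ e_0=e_s$ near $C$.
\item[(ii)] If $X$ is connected, any two symplectic embeddings of $C=\{0\}$ are joined by such a path.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the vector field $(\partial_se_s)\circ e_s^{-1}$ is symplectic on the image of a convex neighborhood of $C$. So it is Hamiltonian there, and we cut off its Hamiltonian. For (ii), translations in a chain of Darboux charts reduce the problem to germs of symplectomorphisms of $(\R^{2n},0)$. Such a germ $e$ is joined to its linear part by $p\mapsto e(sp)/s$, and the linear symplectic group is connected.
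\end{proof}

\begin{lemma}\label{lem:straight}
Let $R\subset\R^{2n}$ be a closed cube with sides parallel to the axes, and let $\rho$ be a smooth function near $R$. Let $E\subset O\subset R$, with $E$ compact and $O$ open in $\R^{2n}$. For all small $\delta>0$, there is a symplectic embedding $\Xi$ of $R$ into the domain of $\rho$ such that $(y-\delta\rho)\circ\Xi=y$ and $E\subset\Xi(O)$.
\end{lemma}

\begin{proof}
Define Hamiltonian vector fields by $\omega_0(X_H,\,\cdot\,)=dH$, and put $H_s:=y-s\rho$. Then $X_{H_0}=\partial_x$. Let $\{x=x_0\}$ be the hyperplane through the center of $R$. For small $s$, the trajectories of $X_{H_s}$ issuing from this hyperplane foliate a fixed neighborhood of $R$. Integrating along them, we solve
\[
dT_s(X_{H_s})=\partial_sH_s,\qquad T_s|_{\{x=x_0\}}=0,
\]
with $T_s$ smooth in all variables. Let $\Xi_s$ be the flow of $X_{T_s}$ starting from the identity. It is defined near $R$ for small $s$. Since $dH_s(X_{T_s})=-dT_s(X_{H_s})$, the function $H_s\circ\Xi_s$ does not depend on $s$, so it equals $y$. For small $\delta$, the backward flow from time $\delta$ keeps $E$ inside $O$. Take $\Xi:=\Xi_\delta$.
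\end{proof}

\begin{lemma}\label{lem:packing}
Let $F\subset M$ be open and $0<v<\vol(F)$. For all small $a>0$, the set $F$ contains more than $v/a^{2n}$ pairwise disjoint, symplectically embedded, closed cubes of side greater than $a$.
\end{lemma}

\begin{proof}
Choose finitely many disjoint bounded Darboux charts in $F$ of total volume $v'>v$, and $\lambda>1$ with $\lambda^{2n}v<v'$. As $a\to0$, the total volume of the closed cubes of the grid $\lambda a\mathbb{Z}^{2n}$ contained in these charts tends to $v'$. So their number eventually exceeds $v/a^{2n}$. Shrink each of them concentrically to a side strictly between $a$ and $\lambda a$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $G\subset M$ be open and connected, and let $E\subset G$ be a nonempty compact set such that $G\setminus E$ is connected. Given $u\in G\setminus E$ and $\varepsilon>0$, there is a connected open set $G'\subset G$ such that $u\in G'$, $\overline{G'}\cap E=\emptyset$ and $\vol(G\setminus G')<\vol(E)+\varepsilon$.
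\end{lemma}

\begin{proof}
Take a compact neighborhood $C\subset G$ of $E$ with $\vol(C)<\vol(E)+\varepsilon$. The compact set $\partial C\cup\{u\}$ lies in a connected open set $G''$ which is relatively compact in $G\setminus E$. Put $G':=G''\cup(G\setminus C)$. Every component of $G\setminus C$ has a boundary point on $\partial C$, and hence meets $G''$. So $G'$ is connected. The other properties hold because $G\setminus G'\subset C$ and $E\subset\Int C$.
\end{proof}

\begin{thebibliography}{SSVZ24}

\bibitem[BEM15]{BEM15} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. \textbf{215} (2015), 281--361.

\bibitem[DI09]{DI09} M. Datta and M. R. Islam, \emph{Submersions on open symplectic manifolds}, Topology Appl. \textbf{156} (2009), 1801--1806.

\bibitem[DM14]{DM14} M. Datta and S. Mukherjee, \emph{Homotopy classification of contact foliations on an open contact manifold}, arXiv:1402.4637.

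\bibitem[EM02]{EM02} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, American Mathematical Society, 2002.

\bibitem[Gro69]{Gro69} M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 707--734.

\bibitem[Gro85]{Gro85} M. Gromov, \emph{Pseudo holomorphic curves in sympl ectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Gro86]{Gro86} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Gut08]{Gut08} L. Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008), 477--489.

\bibitem[HK14]{HK14} R. Hind and E. Kerman, \emph{New obstructions to symplectic embeddings}, Invent. Math. \textbf{196} (2014), 383--452.

\bibitem[HL88]{HL88} G. Henkin and J. Leiterer, \emph{Andreotti--Grauert theory by integral formulas}, Progress in Mathematics 74, Birkh\"auser, 1988.

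\bibitem[Kat73]{Kat73} A. Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR Izv. \textbf{7} (1973), 535--571.

\bibitem[Mos65]{Mos65} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[MS12]{MS12} D. McDuff and F. Schlenk, \emph{The embedding capacity of $4$-dimensional symplectic ellipsoids}, Ann. of Math. (2) \textbf{175} (2012), 1191--1282.

\bibitem[Sch18]{Sch18} F. Schlenk, \emph{Symplectic embedding problems, old and new}, Bull. Amer. Math. Soc. \textbf{55} (2018), 139--182.

\bibitem[SSVZ24]{SSVZ24} K. Sackel, A. Song, U. Varolgunes and J. J. Zhu, \emph{On certain quantifications of Gromov's nonsqueezing theorem}, Geom. Topol. \textbf{28} (2024), 1113--1152.

\bibitem[Wei71]{Wei71} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Advances in Math. \textbf{6} (1971), 329--346.

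\bibitem[Yam25]{Yam25} H. Yamamoto, \emph{A lower bound for the radius of Weinstein's Lagrangian tubular neighborhood}, arXiv preprint, November 2025.

\end{thebibliography}
\end{document}
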